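# Gaussian saturation for generalized Legendre duality: a proof by the second derivative test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura and Tsuji proved that centered Gaussians saturate the Blaschke–Santaló type inequality for several even functions and an arbitrary quadratic form. We give a short proof that uses only Jensen's inequality and calculus. The second derivative test for a free energy produces admissible Gaussians at each temperature, and integrating in the temperature gives the sharp constant. The same argument gives the non-symmetric extension due to Courtade and Wang. In two independent supplements, we compute the Kolesnikov–Werner constant in a few lines and prove the inverse Brascamp–Lieb inequality of Nakamura and Tsuji without its log-concavity hypothesis.

## 1. Introduction

Fix a decomposition $\mathbb R^N=\mathbb R^{n_1}\oplus\dots\oplus\mathbb R^{n_m}$, numbers $c_1,\dots,c_m>0$, and a symmetric $N\times N$ matrix $Q$ with diagonal blocks $Q_{ii}$. Put $q(x)=\langle x,Qx\rangle$. We consider nonnegative functions $f_i\in L^1(\mathbb R^{n_i})$ satisfying the *generalized Legendre duality relation*

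$$
\prod_{i=1}^m f_i(x_i)^{c_i}\le e^{-q(x)}\qquad\text{for all }x=(x_1,\dots,x_m)\in\mathbb R^N. \tag{1}
$$

For a positive definite matrix $A$, let $g_A(x)=e^{-\langle x,Ax\rangle/2}$. Call a tuple $(A_1,\dots,A_m)$ of positive definite matrices *admissible* if the functions $g_{A_i}$ satisfy (1), that is, if

$$
\operatorname{diag}(c_1A_1,\dots,c_mA_m)\ge 2Q .
$$

The Gaussian constant is

$$
G=\sup_{\text{admissible}}\ \prod_i\Big(\int g_{A_i}\Big)^{c_i}
 =\sup_{\text{admissible}}\ \prod_i\det(2\pi A_i^{-1})^{c_i/2}\in(0,\infty].
$$

**Theorem 1.** *Let $f_i\in L^1(\mathbb R^{n_i})$ be nonnegative and satisfy (1).*

*(a) (Nakamura–Tsuji [NT, Theorem 1.1].) If every $f_i$ is even, then*

$$
\prod_i\Big(\int f_i\Big)^{c_i}\le G .
$$

*(b) (Courtade–Wang [CW].) If every $f_i$ has positive integral and finite first moment, and $\beta_i=\int xf_i\big/\int f_i$, then*

$$
\prod_i\Big(\int f_i\Big)^{c_i}\le G\,e^{-q(\beta_1,\dots,\beta_m)} .
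$$

Part (a) is the main theorem of [NT]. The case $m=2$, $c_1=c_2=1$, $q(x)=\langle x_1,x_2\rangle$ is the functional Blaschke–Santaló inequality of Ball [Ba] and Artstein-Avidan, Klartag and Milman [AKM].

### Previous proofs

Nakamura and Tsuji first prove an inverse Brascamp–Lieb inequality. They construct extremizers among uniformly log-concave and log-convex functions, show by a doubling argument that rescaled self-convolution preserves extremizers, and apply the central limit theorem. They then remove the regularization, let the exponents tend to infinity, and remove log-concavity.

The simplest previous proof that I know is that of Courtade and Wang. They pass to a transport–entropy inequality by multimarginal Kantorovich duality. They obtain extremizers by perturbing $Q$, reducing to log-concave measures, and using compactness in Wasserstein space. Their doubling argument uses a measurable selection of optimal couplings. They conclude with the central limit theorem in entropy and in $W_2$.

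Other methods are known for particular $Q$. For the classical two-function inequality these include induction on the dimension [Le1], heat flow [NT2, CGNT], and time reversal of Brownian motion [CFM, Le2]. See [MB] for a transport approach to the many-body problem of Kolesnikov and Werner, and [Mi, MNT] for extensions of the Brascamp–Lieb approach.

### What is new

The main contribution is the proof of Theorem 1 in Section 2, which is complete as it stands. It uses no doubling, central limit theorem, optimal transport, heat flow, or log-concavity. It needs no extremizers of the inequality. Its only use of compactness is that a continuous function on a closed bounded subset of $\mathbb R^N$ attains its maximum. The proof also applies to non-quadratic $q$.

Sections 3 and 4 are not needed for Theorem 1. They cover the other two principal results of [NT].

- Section 3 evaluates $G$ for the Kolesnikov–Werner form by a short matrix argument, replacing Section 5 of [NT].
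- Section 4 proves the inverse Brascamp–Lieb inequality [NT, Theorem 1.3] for all even functions, which [NT] expected but left open. That section keeps the doubling idea of [NT] and simplifies the analysis around it.

The ingredients of Section 2 are classical. Mean-field free energies and integration in the temperature come from statistical mechanics. Step 2 is a form of the fact that the Hessian of the Cramér transform is an inverse covariance matrix; see [Kl, BE] for related uses in convexity. Laplace transforms serve as approximations to polarity in [BMR, NT2, CFL]. The reduction to $Q_{ii}\ge0$ appears in both [NT] and [CW].

## 2. Proof of Theorem 1

Let $p$ be a bounded probability density with bounded support, and write $h(p)=-\int p\log p$. Suppose that $p$ vanishes outside a measurable set $S$, and that $\psi:S\to\mathbb R$ is measurable and bounded on $\{p>0\}$. Jensen's inequality applied to $\int p\log(e^\psi/p)$ gives

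$$
\int\psi\,p+h(p)\le\log\int_S e^{\psi},\qquad\text{with equality if } p\propto e^\psi\mathbf 1_S. \tag{2}
$$

Let $b$ be the mean of $p$ and $K$ its covariance matrix, which is positive definite. Taking $S$ to be the whole space and $\psi(x)=-\frac12\langle x-b,K^{-1}(x-b)\rangle$ gives the familiar bound

$$
h(p)\le\tfrac12\log\det(2\pi eK). \tag{3}
$$

### Two reductions

We may assume that $G<\infty$ and that every $\int f_i>0$.

*Then every $Q_{ii}$ is positive semidefinite.* Indeed, suppose that $q(v)<0$ for a unit vector $v$ in the $i$th summand. The orthogonal projection $P$ of $\mathbb R^N$ onto $v^\perp$ is block diagonal. There is $C>0$ with $2q(sv+w)\le q(v)s^2+C|w|^2$ for all $s\in\mathbb R$ and $w\perp v$. Hence $\lambda P>2Q$ for a fixed $\lambda>C$, and

$$
\operatorname{diag}(c_1A_1,\dots,c_mA_m)=\lambda P+\delta\,\mathrm{Id} \tag{4}
$$

defines an admissible tuple for every $\delta>0$. As $\delta\to0$, all the $A_j$ stay bounded and $\det A_i\to0$. This contradicts $G<\infty$.

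Next, replace $f_i$ by $f_i\mathbf 1_{S_i}$, where

$$
S_i=\{x:\ |x|\le R,\ 1/R\le f_i(x)\le R\}.
$$

This preserves (1) and evenness. As $R\to\infty$ the integrals converge, and in case (b) so do the barycenters. A truncated even function has barycenter $0$. So it suffices to prove (b) when each $f_i$ vanishes outside a bounded set $S_i$ of positive measure on which $\log f_i$ is bounded.

### The free energy

Let $p=(p_1,\dots,p_m)$ range over tuples of bounded probability densities $p_i$ on $S_i$. Write $b=(b_1,\dots,b_m)$ for their means and $K_i$ for their covariance matrices. For $t\ge0$ define

$$
E(p)=q(b)+\sum_i c_i\int p_i\log f_i,\qquad H(p)=\sum_i c_i\,h(p_i),\qquad
\Phi(t)=\sup_p\,\big[E(p)+tH(p)\big].
$$

The supremum is finite, since $E$ is bounded and $h(p_i)\le\log|S_i|$ by (2).

Integrating the logarithm of (1) against $p_1(x_1)\cdots p_m(x_m)$ gives $E(p)+\sum_i\operatorname{tr}(Q_{ii}K_i)\le0$. Since $Q_{ii}\ge0$,

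$$
\Phi(0)\le0 .
$$

The choice $p_i=f_i/\int f_i$ gives

$$
\Phi(1)\ge q(\beta)+\sum_ic_i\log\int f_i .
$$

It therefore remains to prove

$$
\Phi(1)-\Phi(0)\le\log G. \tag{5}
$$

### Step 1. For $t>0$ the supremum is attained

For $y\in\mathbb R^{n_i}$, let $\psi_i^y(x)=\big(\log f_i(x)+\langle y,x\rangle\big)/t$, and let $p_i^y$ be the probability density on $S_i$ proportional to $e^{\psi_i^y}$.

Given $p$ and $i$, take $y=2(Qb)_i/c_i$ and replace $p_i$ by $p_i^y$. Call the new tuple $p'$ and its vector of means $b'$. Since $Q_{ii}\ge0$, we have $q(b')-q(b)\ge c_i\langle y,b_i'-b_i\rangle$. So by (2),

$$
(E+tH)(p')-(E+tH)(p)\ \ge\ tc_i\Big[\int\psi_i^y\,p_i^y+h(p_i^y)-\int\psi_i^y\,p_i-h(p_i)\Big]\ \ge\ 0 .
$$

Do this for $i=1,\dots,m$ in turn. The sets $S_i$ are bounded, so every $y$ that occurs satisfies $|y|\le L$, with $L$ independent of $p$. Thus the supremum may be restricted to the tuples $(p_1^{y_1},\dots,p_m^{y_m})$ with all $|y_i|\le L$. On these, $E+tH$ is a continuous function of $(y_1,\dots,y_m)$, so it attains its maximum.

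### Step 2. The second derivative test

Let $p$ be a maximizer for some $t>0$. Fix $v\in\mathbb R^N$ and put $\ell_i(x)=\langle K_i^{-1}v_i,\,x-b_i\rangle$. Then $\ell_i$ is bounded on $S_i$, and

$$
\int\ell_i\,p_i=0,\qquad\int x\,\ell_i\,p_i=v_i,\qquad\int\ell_i^2\,p_i=\langle v_i,K_i^{-1}v_i\rangle .
$$

For small $|\varepsilon|$, the densities $(1+\varepsilon\ell_i)p_i$ therefore form a competitor $p(\varepsilon)$ with means $b+\varepsilon v$. Their entropies are

$$
h\big((1+\varepsilon\ell_i)p_i\big)=-\int(1+\varepsilon\ell_i)\,p_i\log p_i-\int p_i\,(1+\varepsilon\ell_i)\log(1+\varepsilon\ell_i).
$$

The first term is affine in $\varepsilon$, and so are the terms of $E$ that contain $f_i$. Hence

$$
0\ \ge\ \frac{d^2}{d\varepsilon^2}\Big|_{\varepsilon=0}(E+tH)\big(p(\varepsilon)\big)=2q(v)-t\sum_ic_i\langle v_i,K_i^{-1}v_i\rangle .
$$

Since $v$ is arbitrary, this says exactly that **the matrices $A_i=tK_i^{-1}$ are admissible**. Put $D=\frac12\sum_ic_in_i$. By (3) and the definition of $G$,

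$$
H(p)\le\sum_i\frac{c_i}2\log\det\big(2\pi e\,t\,A_i^{-1}\big)\le\log G+D\log(et). \tag{6}
$$

### Step 3. Integration in $t$

Let $0\le s<t$ and let $p$ be a maximizer for $t$. Then $\Phi(s)\ge E(p)+sH(p)=\Phi(t)-(t-s)H(p)$. So (6) gives

$$
\Phi(t)-\Phi(s)\le(t-s)\big(\log G+D\log(et)\big).
$$

Summing over $(s,t)=\big(\frac{k-1}M,\frac kM\big)$ for $k=1,\dots,M$, we get

$$
\Phi(1)-\Phi(0)\le\log G+\frac DM\sum_{k=1}^M\log\frac{ek}M .
$$

As $M\to\infty$, the last term tends to $D\int_0^1\log(et)\,dt=0$. This proves (5), and with it Theorem 1. $\qquad\blacksquare$

**Remark (non-quadratic $q$).** Let $q\in C^2(\mathbb R^N)$ be convex in each block $x_i$ separately. Call $(A_i)$ admissible if $\operatorname{diag}(c_iA_i)\ge\nabla^2q(z)$ for some $z\in\mathbb R^N$, and define $G$ accordingly. Then Theorem 1(b) still holds. Jensen's inequality in each block gives $\Phi(0)\le0$. Step 1 uses $y=\nabla_{x_i}q(b)/c_i$. In Step 2, $\langle v,\nabla^2q(b)v\rangle$ replaces $2q(v)$. No sharpness is claimed in this generality.

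## 3. The Kolesnikov–Werner constant

The following was conjectured in [KW] and proved in [NT, Theorem 4.1]. See [CW] for a weighted version.

**Corollary 2.** *Let $m\ge2$, and let $f_1,\dots,f_m\in L^1(\mathbb R^n)$ be nonnegative and even. Suppose that*

$$
\prod_if_i(x_i)\le\exp\Big(-\frac1{m-1}\sum_{i<j}\langle x_i,x_j\rangle\Big)\qquad\text{for all }x_1,\dots,x_m\in\mathbb R^n.
$$

*Then $\prod_i\int f_i\le(2\pi)^{nm/2}$.*

*Proof.* By Theorem 1, it suffices to show that $\prod_i\det A_i\ge1$ for every admissible tuple. As in [NT], put $X_i=((m-1)A_i+\mathrm{Id})^{-1}$. Admissibility reads

$$
\Big|\sum_ix_i\Big|^2\le\sum_i\langle x_i,X_i^{-1}x_i\rangle\qquad\text{for all }x_1,\dots,x_m.
$$

Let $X=\sum_iX_i$. Taking $x_i=X_iu$ for $u\in\mathbb R^n$ gives $X^2\le X$, so $X\le\mathrm{Id}$. Consequently

$$
A_iX_i=\frac{\mathrm{Id}-X_i}{m-1}\ge\frac1{m-1}\sum_{j\ne i}X_j .
$$

Since $\log\det$ is increasing and concave on positive definite matrices,

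$$
\log\det A_i+\log\det X_i\ge\frac1{m-1}\sum_{j\ne i}\log\det X_j .
$$

Summing over $i$ gives $\sum_i\log\det A_i\ge0$. $\qquad\blacksquare$

The tuple $A_i=\mathrm{Id}$ is admissible by Cauchy–Schwarz, so the constant is sharp.

## 4. The inverse Brascamp–Lieb inequality without log-concavity

For a tuple $f=(f_i)$ of nonnegative functions, put

$$
J(f)=\int_{\mathbb R^N}e^{q(x)}\prod_if_i(x_i)^{c_i}\,dx,\qquad
I=\inf_{A_1,\dots,A_m>0}\frac{J(g_{A_1},\dots,g_{A_m})}{\prod_i(\int g_{A_i})^{c_i}} .
$$

The Gaussian numerator equals $(2\pi)^{N/2}\det(\operatorname{diag}(c_iA_i)-2Q)^{-1/2}$ if this matrix is positive definite, and is infinite otherwise. In particular $I<\infty$.

**Theorem 3.** *For all nonnegative even $f_i\in L^1(\mathbb R^{n_i})$,*

$$
J(f)\ge I\prod_i\Big(\int f_i\Big)^{c_i}.
$$

For log-concave $f_i$ this is [NT, Theorem 1.3]. Milman [Mi] considers a more general inequality, with Gaussian weights in the integrals on the right, and observes that log-concavity cannot be omitted from it in general. Theorem 3 concerns the original, unweighted inequality.

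Step B below is the doubling argument of [NT], which has its roots in work of Ball and of Lieb [Li]. Perturbing $Q$ by a multiple of the identity is also a device of [CW].

*Proof.* In Steps A and B we assume that $c_i>1$ and $Q_{ii}>0$ for all $i$. Let $I_*\le I$ be the infimum of $J$ over tuples of even probability densities. By homogeneity, we must show that $I_*=I$.

**Step A. Compactness.** Let $Y_i=L^{c_i}(\mathbb R^{n_i},e^{\langle x,Q_{ii}x\rangle}dx)$, a reflexive space. By Hölder's inequality, $p\mapsto\int\varphi p$ is a bounded functional on $Y_i$ for every measurable $\varphi$ of polynomial growth. In particular, probability densities in $Y_i$ have finite second moments, and their norms are bounded away from zero.

For even $p_i$, average $e^{q(\pm x_1,\dots,\pm x_m)}$ over all choices of signs. Convexity of the exponential gives

$$
J(p)\ge\prod_i\|p_i\|_{Y_i}^{c_i}.
$$

Hence $I_*>0$, and every minimizing sequence is bounded in $\prod_iY_i$. A subsequence then converges weakly, and its limit is again a tuple of even probability densities.

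By monotone convergence,

$$
J(p)=\sup_{k\ge1}\ \sum_{C}\big(\inf_Ce^{q}\big)\prod_i\int_{C_i}p_i^{c_i},
$$

where $C=C_1\times\dots\times C_m$ runs over the dyadic cubes of side $2^{-k}$. Each $\int_{C_i}|p_i|^{c_i}$ is nonnegative, convex and continuous on $Y_i$, hence weakly lower semicontinuous. So $J$ is weakly lower semicontinuous as well. Thus every minimizing sequence has a subsequence converging weakly to a minimizer.

**Step B. Doubling.** Let $p$ be a minimizer. For $x\in\mathbb R^N$, the function

$$
p_{i,x}(y)=p_i\Big(\frac{x_i+y}{\sqrt2}\Big)\,p_i\Big(\frac{x_i-y}{\sqrt2}\Big)
$$

is even in $y$. Its integral is $Tp_i(x_i)$, where $Tp_i$ is the density of $(Z+Z')/\sqrt2$ for independent $Z,Z'$ with density $p_i$. This integral is finite for almost every $x_i$. An orthogonal change of variables and the parallelogram law for $q$ give

$$
I_*^2=J(p)^2=\int e^{q(x)}J(p_{1,x},\dots,p_{m,x})\,dx\ge I_*\,J(Tp).
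$$

So $Tp$ is a minimizer, and by induction so is every $T^kp$. By Step A, a subsequence of $(T^kp)$ converges weakly to a minimizer. Testing against bounded continuous functions and using the central limit theorem, we see that this minimizer consists of centered Gaussian densities. Hence $I_*=I$.

**Step C. General data.** We may assume $I>0$. Then every $Q_{ii}\ge0$. Otherwise, along the Gaussians (4), $J$ stays bounded as $\delta\to0$, while the denominator in the definition of $I$ tends to infinity.

Also every $c_i\ge1$. To see this, take a Gaussian tuple with $J<\infty$, replace $A_i$ by $A_i+s\,\mathrm{Id}$, and let $s\to\infty$. The ratio defining $I$ is then $O(s^{(c_i-1)n_i/2})$, which tends to $0$ if $c_i<1$.

Consequently, for $\varepsilon>0$, Steps A and B apply to the exponents $c_i+\varepsilon$ and the matrix $Q+\pi\varepsilon\,\mathrm{Id}$. Denote the corresponding functional and Gaussian constant by $J_\varepsilon$ and $I_\varepsilon$. For any tuple $f$, put

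$$
f_{i,\varepsilon}(x)=\big(f_i(x)^{c_i}e^{-\pi\varepsilon|x|^2}\big)^{1/(c_i+\varepsilon)}.
$$

Then

$$
J_\varepsilon(f_\varepsilon)=J(f),\qquad\Big(\int f_{i,\varepsilon}\Big)^{c_i+\varepsilon}\le\Big(\int f_i\Big)^{c_i}, \tag{7}
$$

where the inequality follows from Hölder's inequality and $\int e^{-\pi|x|^2}dx=1$.

If $J_\varepsilon(g_{B_1},\dots,g_{B_m})<\infty$, then $c_iA_i:=(c_i+\varepsilon)B_i-2\pi\varepsilon\,\mathrm{Id}>2Q_{ii}\ge0$. So $(g_{B_i})$ is the transform $f_\varepsilon$ of the Gaussian tuple $f=(g_{A_i})$, and (7) shows that $I_\varepsilon\ge I$. Therefore, for arbitrary even $f_i$,

$$
J(f)=J_\varepsilon(f_\varepsilon)\ge I\prod_i\Big(\int f_{i,\varepsilon}\Big)^{c_i+\varepsilon}.
$$

Since $f_{i,\varepsilon}\to f_i$ pointwise as $\varepsilon\to0$, Fatou's lemma completes the proof. $\qquad\blacksquare$
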